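\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\fb}{\overline{\mathbb{F}}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Positive specializations of inhomogeneous $q$-Whittaker polynomials]{Inhomogeneous $q$-Whittaker polynomials: the complete classification of positive specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $-1<q<1$ we classify all real specializations that are nonnegative on the skew inhomogeneous $q$-Whittaker functions. This removes the summability hypothesis from a theorem of Gunna and Yeliussizov. For $q\ge0$ there are new specializations, in which finitely many dual parameters are infinite, while for $q<0$ the dual parameters are bounded by $1/|q|$. We also classify the bounded specializations that are nonnegative on straight shapes, and the positive specializations of the positive version of these functions.
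\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
The Edrei--Thoma theorem lists the homomorphisms from the ring $\Lambda$ of symmetric functions to $\RR$ that are nonnegative on Schur functions. Matveev \cite{Mat} extended it to Macdonald functions, and in particular to $q$-Whittaker functions. In another direction, Yeliussizov \cite{Y} obtained versions for stable Grothendieck functions, which Marberg \cite{Mar} revisited and carried over to shifted shapes.

The inhomogeneous $q$-Whittaker functions $\ff_\lambda$, a special case of a family of Borodin and Korotkikh \cite{BK}, combine the two deformations. Gunna and Yeliussizov \cite{GY} proved that they span a ring $\Gamma^q$, and described its positive specializations $\varphi$ under the hypothesis
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\varphi_n<\infty,\qquad \varphi_n:=\varphi(\ff_{1^n}).
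\end{equation}
They noted that the specialization $\varphi_*$ sending every $\ff_\lambda$ to $1$ is positive and violates \eqref{eq:sum}, and left open whether there are others \cite[Remark 4.14]{GY}. They also proposed the same problem for the positive version $\fb_\lambda(\bx)=(-1)^{|\lambda|}\ff_\lambda(-\bx)$ \cite[Section 6.2]{GY}. We settle both questions.

\subsection{Summary of main results}
Throughout, $q\in(-1,1)$ is fixed.

\medskip
{\bf Positive specializations.} We find all positive specializations of $\Gamma^q$. Apart from $\varphi_*$, the divergent ones are obtained by letting finitely many dual variables become infinite. They exist exactly when $q\ge0$.

\medskip
{\bf Straight shapes.} The classification comes from a stronger statement, in which we assume only that the values $\varphi(\ff_\lambda)$ are nonnegative and bounded.

\medskip
{\bf The positive version.} We find all positive specializations for $\fb$. For $q\ge0$, nonnegativity on straight shapes is enough here, with no growth assumption.

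\subsection{Inhomogeneous $q$-Whittaker polynomials}
Write $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$, and let $\qb nd$ be the $q$-binomial coefficient. In one variable,
\[
\ff_{\lambda/\mu}(x)=\mathbf 1_{\mu\prec\lambda}\,x^{|\lambda/\mu|}\prod_{i\ge1}(x)_{\mu_i-\lambda_{i+1}}\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i},
\]
where $\mu\prec\lambda$ means that $\lambda/\mu$ is a horizontal strip. The matrix $(\ff_{\lambda/\mu}(x_1,x_2,\dots))$ is the product of the one-variable matrices, and $\ff_\lambda=\ff_{\lambda/\varnothing}$. A \emph{specialization} of $\Gamma^q=\bigoplus_\lambda\RR\,\ff_\lambda$ is a unital algebra homomorphism $\varphi:\Gamma^q\to\RR$. It is \emph{$\ff$-positive} if $\varphi(\ff_{\lambda/\mu})\ge0$ for all $\lambda,\mu$.

\subsection{Positive specializations}
Let $\widehat\Omega$ be the set of triples $\omega=(\boldsymbol\alpha,\boldsymbol\beta,\gamma)$ with
\[
1\ge\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad \infty\ge\beta_1\ge\beta_2\ge\dots\ge0,\qquad 0\le\gamma<\infty,\qquad \sum_i(\alpha_i+u_i)<\infty,
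\]
where $u_i=\beta_i/(1+\beta_i)\in[0,1]$. Let $\hat\theta_\omega$ be the union of the variables $\alpha_i$, the dual variables $\beta_i$, and the Plancherel specialization with parameter $\gamma$. Its precise definition is in Section~\ref{sec:gen}. The value $\beta_i=\infty$ makes sense because the dependence on $u_i$ is polynomial.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
The $\ff$-positive specializations of $\Gamma^q$ are exactly $\varphi_*$ and the $\hat\theta_\omega$ with $\omega\in\widehat\Omega$, subject to $\beta_1\le1/|q|$ when $q<0$. They are pairwise distinct. If exactly $m$ of the $\beta_i$ are infinite, then $\hat\theta_\omega(\ff_{1^n})\to1-q^m$, and \eqref{eq:sum} holds if and only if $m=0$.
\end{thm}

For $q\ge0$, the case $m=0$ is \cite[Theorem 4.7]{GY}. That theorem is stated for all $|q|<1$, but for $q<0$ it needs the restriction on $\beta_1$: a single dual variable sends $\ff_{1/1}$ to $(1+q\beta)/(1+\beta)$. Our proof does not use it. The restriction disappears if one looks only at straight shapes.

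\begin{thm}[Theorem~\ref{thm:straight}]\label{thm:B}
The values $\varphi(\ff_\lambda)$ of a specialization are nonnegative and bounded if and only if $\varphi=\varphi_*$ or $\varphi=\hat\theta_\omega$ with $\omega\in\widehat\Omega$.
\end{thm}

In particular, for $q\ge0$ a specialization is $\ff$-positive if and only if $0\le\varphi(\ff_\lambda)\le1$ for all $\lambda$.

As in \cite{GY}, we reduce to Matveev's theorem. The reduction in \cite{GY} applies $\varphi$ to the expansion of a $q$-Whittaker function $W_\mu$ in the $\ff_\lambda$, and for $W_1$ this is the series \eqref{eq:sum}. We use instead the functions $z^{-|\mu|}\ff_\mu(z\bx)$, $0<z<1$, whose expansions are nonnegative and summable. After multiplication by an explicit factor, their values have a limit as $z\to0$. A separate rigidity argument then recovers $\varphi$ from its values on one-row shapes, once the variables equal to $1$ have been removed.

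\subsection{The positive version}
Let $\fb_{\lambda/\mu}(\bx)=(-1)^{|\lambda/\mu|}\ff_{\lambda/\mu}(-\bx)$, and let $\overline\Gamma{}^q$ be the ring spanned by these functions. A \emph{Thoma triple} $\omega=(\boldsymbol\alpha,\boldsymbol\beta,\gamma)$ consists of two nonincreasing summable sequences of nonnegative reals and a real $\gamma\ge0$. It defines $\theta_\omega:\Lambda\to\RR$ on power sums by
\[
\theta_\omega(p_n)=\gamma\,\mathbf 1_{n=1}+\sum_i\alpha_i^n+(-1)^{n-1}(1-q^n)\sum_i\beta_i^n .
\]
For a symmetric series $g$ with homogeneous components $g_n$, put $\bar\theta_\omega(g)=\sum_n\theta_\omega(g_n)$ whenever this converges absolutely.

\begin{thm}[Theorem~\ref{thm:bar}]\label{thm:C}
A specialization of $\overline\Gamma{}^q$ is nonnegative on all $\fb_{\lambda/\mu}$ if and only if it equals $\bar\theta_\omega$ for a Thoma triple with $\beta_1<1$ and $1+q\alpha_1\ge0$. For $q\ge0$ it is enough to assume nonnegativity on the $\fb_\lambda$.
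\end{thm}

The case $q=0$ is due to Yeliussizov \cite{Y}. We borrow his idea of multiplying a Schur function by a suitable factor to make it Grothendieck-positive. In all three theorems the new content concerns $q\ne0$, although the proofs include $q=0$.

\section{Preliminaries}

\subsection{Notation}
For a partition $\lambda$ we set $\lambda_0=\infty$. Adding $d$ boxes to row $r$ gives $\lambda+d\be_r$, and $(N,\lambda)$ denotes $(N,\lambda_1,\lambda_2,\dots)$. Let
\[
\YY_k=\{\lambda:\lambda_{k+1}\le k\}.
\]
We use the conventions $0^0=1$, $q^\infty=0$ and $\qb\infty d=1/(q)_d$. The numbers $\qb nd$ with $0\le d\le n\le\infty$ are positive and bounded by a constant $B=B(q)$. Put
\[
[a,b]_d=\prod_{i=0}^{d-1}(a-q^ib),
\]
so that $[1,x]_d=(x)_d$ and $[x,0]_d=x^d$. The $q$-binomial theorem and the $q$-Vandermonde identity read
\begin{equation}\label{eq:qbin}
\sum_{d\ge0}\frac{[a,b]_d}{(q)_d}\,t^d=\frac{(bt)_\infty}{(at)_\infty},\qquad
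\sum_{d=0}^n\qb nd[a,b]_d\,[b,c]_{n-d}=[a,c]_n .
\end{equation}

\subsection{$q$-Whittaker-positive specializations}
Let $W_\mu=P_\mu(\bx;q,0)$ and $H(y)=\prod_i(x_iy)_\infty^{-1}$. We use the following facts from \cite[Chapter VI]{Mac}. The coefficients of $y,y^2,\dots$ in $H(y)$ freely generate $\Lambda$. The polynomials $W_\mu(y_1,\dots,y_r)$ with $\ell(\mu)\le r$ are linearly independent, and multiplication by $(y_1\cdots y_r)^m$ replaces $\mu$ by $\mu+(m^r)$. Finally,
\begin{equation}\label{eq:cauchy}
H(y_1)\cdots H(y_r)=\sum_{\ell(\mu)\le r}\frac{W_\mu\cdot W_\mu(y_1,\dots,y_r)}{\mathsf n_\mu},\qquad \mathsf n_\mu=\prod_{i\ge1}(q)_{\mu_i-\mu_{i+1}}>0 .
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{Mat}} at $t=0$]\label{thm:mat}
A homomorphism $\Lambda\to\RR$ is nonnegative on all $W_\mu$ if and only if it equals $\theta_\omega$ for a Thoma triple $\omega$.
\end{thm}

In our normalization of $\gamma$,
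\begin{equation}\label{eq:H}
\theta_\omega(H(y))=e^{\gamma y/(1-q)}\prod_i\frac{1+\beta_iy}{(\alpha_iy)_\infty}.
\end{equation}

\subsection{Row parameters}
For a sequence $\bb=(b_1,b_2,\dots)$ let
\[
F^{\bb}_{\lambda/\mu}(x)=\mathbf 1_{\mu\prec\lambda}\,x^{|\lambda/\mu|}\prod_{i\ge1}(b_ix)_{\mu_i-\lambda_{i+1}}\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i},
\]
and pass to many variables by multiplying matrices. The resulting series are symmetric \cite{BK}. For the constant sequence $(b,b,\dots)$ we write $F^b$. Thus
\[
F^1=\ff,\qquad F^0=W,\qquad F^{-1}=\fb,\qquad b^{|\lambda|}F^b_\lambda(\bx)=\ff_\lambda(b\bx).
\]
By the definition, $F^\bb_\lambda$ depends only on $b_1,\dots,b_{\ell(\lambda)}$, vanishes in fewer than $\ell(\lambda)$ variables, and has lowest homogeneous component $W_\lambda$. Hence each element of the degree completion $\hat\Lambda$ has a unique, possibly infinite, expansion in the $F_\lambda^\bb$.

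\begin{thm}[{\cite[Theorem 3.1]{GY}}]
The span $\Gamma^q$ is a subring of $\hat\Lambda$ containing all $\ff_{\lambda/\mu}$. It is a cocommutative bialgebra, with $\Delta\ff_{\lambda/\mu}=\sum_\nu\ff_{\lambda/\nu}\otimes\ff_{\nu/\mu}$.
\end{thm}

This is stated in \cite{GY} over $\RR(q)$. The expansion coefficients are polynomials in $q$ by unitriangularity, so $q$ may be given a real value.

Let $M(\varphi)$ be the triangular matrix $(\varphi(\ff_{\lambda/\mu}))$. The \emph{union} $\varphi\cup\psi=(\varphi\otimes\psi)\circ\Delta$ is commutative, and $M(\varphi\cup\psi)=M(\varphi)M(\psi)$. By \eqref{eq:qbin} with $(a,b,c)=(1,x,0)$, the one-variable matrices have row sums $1$. Therefore
\begin{equation}\label{eq:stoch}
\sum_\mu\ff_{\lambda/\mu}=1 .
\end{equation}

\subsection{Generators}\label{sec:gen}
Let $\hat\theta_\alpha$ be evaluation at the single variable $\alpha$. The dual substitution $p_n\mapsto(-1)^{n-1}(1-q^n)\beta^n$ is computed in \cite[Definition 2.16 and Proposition 2.21]{GY}, following \cite{GWZ}. We restate the result with $u=\beta/(1+\beta)$ and $\epsilon_i=\lambda_i-\mu_i$. The image of $\ff_{\lambda/\mu}$ is zero unless all $\epsilon_i\in\{0,1\}$, and then it is
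\begin{equation}\label{eq:dual}
\prod_{i\ge1}w_{\lambda_i-\lambda_{i+1}}(\epsilon_i,\epsilon_{i+1}),\qquad
\begin{aligned}
w_g(1,0)&=(1-q^g)u,& w_g(0,0)&=1-(1-q^g)u,\\
w_g(1,1)&=u,& w_g(0,1)&=1-u.
\end{aligned}
\end{equation}
So this substitution is a homomorphism $\Gamma^q\to\RR[u]$. Giving $u$ a value defines a specialization $\hat\theta'_\beta$, with $\beta=\infty$ corresponding to $u=1$.

If $\omega$ is in $\widehat\Omega$ or is a Thoma triple, define the pointwise limit
\begin{equation}\label{eq:limit}
\hat\theta_\omega=\lim_{n\to\infty}\ \hat\theta_{\alpha_1}\cup\dots\cup\hat\theta_{\alpha_n}\cup\hat\theta'_{\beta_1}\cup\dots\cup\hat\theta'_{\beta_n}\cup(\hat\theta_{\gamma/n})^{\cup n}.
\end{equation}
To see that it exists, restrict the matrices to the partitions inside a fixed diagram. They are then finite, and $M(\hat\theta_\alpha)$ and $M(\hat\theta'_\beta)$ are polynomials in $\alpha$ and $u$ with constant term the identity. The limit is again a specialization.

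\begin{lem}\label{lem:taylor}
Let $\omega$ be a Thoma triple and let $g\in\Gamma^q$ have homogeneous components $g_j$. Multiplying all parameters in \eqref{eq:limit} by $t$ gives a function $\hat\theta_{t\omega}(g)$ holomorphic on $\mathbb C\setminus\{-1/\beta_i:\beta_i>0\}$, with Taylor series $\sum_j\theta_\omega(g_j)t^j$.
\end{lem}
\begin{proof}
For finite unions this holds by construction. The matrix products converge locally uniformly in $t$, and the corresponding homomorphisms of $\Lambda$ converge to $\theta_\omega$ on power sums.
\end{proof}

Thus our definition agrees with that of \cite{GY}, which uses analytic continuation.

\section{Expansions and Pieri operators}

\subsection{Exchanging parameters}
All the expansions we need follow from one identity. It is an algebraic form of the swap operators for $q$-TASEP of Petrov \cite{P} and Petrov--Saenz \cite{PS}. We need it for arbitrary parameters, so we give a proof. The symmetry at the end of the proof is a variant of the $q$-Hahn identity of Corwin \cite{Cor} and Barraquand \cite{Bar}.

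\begin{lem}\label{lem:swap}
For $r\ge2$, with $a,b$ in positions $r-1,r$ and the other parameters unchanged,
\begin{equation}\label{eq:swap}
F_\nu^{(\dots,b,a,\dots)}=\sum_{d\ge0}\qb{\nu_{r-1}-\nu_r}{d}[a,b]_d\,F^{(\dots,a,b,\dots)}_{\nu+d\be_r}.
\end{equation}
Also,
\begin{equation}\label{eq:swap1}
\frac{H(a)}{H(b)}\,F_\nu^{(a,b_2,\dots)}=\sum_{d\ge0}\frac{[a,b]_d}{(q)_d}\,F^{(b,b_2,\dots)}_{\nu+d\be_1}.
\end{equation}
\end{lem}
\begin{proof}
Let $\sigma(\nu,\nu+d\be_r)$ be the coefficient in \eqref{eq:swap}, with $\sigma=0$ on other pairs. By induction on the number of variables it is enough to prove
\[
\sum_\kappa F_{\nu/\kappa}^{(\dots,b,a,\dots)}(x)\,\sigma(\kappa,\mu)=\sum_\lambda\sigma(\nu,\lambda)\,F_{\lambda/\mu}^{(\dots,a,b,\dots)}(x).
\]
Only $\kappa_r$ and $\lambda_r$ vary. Let $N,n,m,k,l$ be $\mu_{r-1},\nu_r,\mu_r,\kappa_r,\lambda_r$, each decreased by $\nu_{r+1}$. Both sides vanish unless $0\le m,n\le N$ and $\mu_{r-1}\le\nu_{r-1}$. On the right use
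\[
\qb{\nu_{r-1}-\nu_r}{\lambda_r-\nu_r}\qb{\nu_{r-1}-\lambda_r}{\nu_{r-1}-\mu_{r-1}}=\qb{\nu_{r-1}-\nu_r}{\nu_{r-1}-\mu_{r-1}}\qb{N-n}{l-n}.
\]
Cancel common factors, multiply by $x^{m-n}$, and rename $ax,bx$ as $a,b$. The claim becomes
\begin{equation}\label{eq:local}
(b)_{N-n}\sum_k\qb nk\qb{N-k}{m-k}(a)_k[a,b]_{m-k}=(b)_m\sum_l\qb{N-n}{l-n}\qb lm(a)_{N-l}[a,b]_{l-n}.
\end{equation}
Both sides are polynomials in $q,a,b$, so we may take these generic. Put $s=N-n$ and
\[
\Sigma(m,s)=\frac1{(b)_m}\qb Ns^{-1}\sum_k\qb mk\qb{N-k}{s}(a)_k[a,b]_{m-k}.
\]
After division by $(b)_m(b)_s\qb Nm$, the left side of \eqref{eq:local} is $\Sigma(m,s)$, and the right side, summed over $N-l$, is $\Sigma(s,m)$.

By \eqref{eq:qbin}, $1=\sum_i\qb ki v^i(v)_{k-i}$. Take $v=-tq^{N-k}$, multiply by $(-t)_{N-k}$, and extract the coefficient of $t^s$. This gives
\[
\qb{N-k}{s}=\sum_i(-1)^iq^{i(N-k-s)+i(i+1)/2}\qb ki\qb{N-i}{s-i}.
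\]
Again by \eqref{eq:qbin},
\[
\sum_k\qb mk\qb ki q^{i(m-k)}(a)_k[a,b]_{m-k}=\qb mi(a)_i\,(bq^i)_{m-i}.
\]
Combining these formulas,
\[
\Sigma(m,s)=\sum_i(-1)^iq^{i(N-m-s)+i(i+1)/2}\qb mi\qb si\qb Ni^{-1}\frac{(a)_i}{(b)_i},
\]
which is symmetric in $m,s$. This proves \eqref{eq:swap}. The same induction reduces \eqref{eq:swap1} to \eqref{eq:local} with $N=\infty$. That identity follows by letting $N\to\infty$ in each coefficient of a monomial in $a,b$.
\end{proof}

\subsection{Three expansions}
Fix $b$ and set
\begin{equation}\label{eq:T}
\Pi(y)=\frac{H(y)}{H(b)},\qquad T(y)_{\nu\lambda}=\mathbf 1_{\nu\prec\lambda}\prod_{i\ge1}\qb{\nu_{i-1}-\nu_i}{\lambda_i-\nu_i}[y,b]_{\lambda_i-\nu_i}.
\end{equation}
Let $T_j(y)$ be obtained from $T(y)$ by keeping only the entries with $\lambda_i=\nu_i$ for all $i>j$. Part (a) below is a case of Korotkikh's Cauchy identity \cite{K}, and the expansions between $W$ and $\ff$ in (c) appear in \cite{GWZ}.

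\begin{prop}\label{prop:exp}
For all $y$ and $b$ the following hold.
\begin{enumerate}
\item[(a)] $\Pi(y)F^b_\nu=\sum_\lambda T(y)_{\nu\lambda}F^b_\lambda$.
\item[(b)] If $\ell(\mu)\le r$, then $\Pi(y)^rF^y_\mu=\sum_{\ell(\lambda)\le r}\bigl(T_1(y)\cdots T_r(y)\bigr)_{\mu\lambda}F^b_\lambda$.
\item[(c)] $F^y_\mu=\sum_{\lambda:\,\lambda_1=\mu_1}a_{\mu\lambda}(y,b)F^b_\lambda$, where each coefficient is a finite sum of products of numbers $\qb gd[b,y]_d$.
\item[(d)] If $0<y<1$, then $a_{\mu\lambda}(y,1)\ge0$ and $\sum_\lambda a_{\mu\lambda}(y,1)\le y^{-|\mu|}$.
\end{enumerate}
\end{prop}
\begin{proof}
In parameter sequences, exponents denote repetition. Move $y$ from position $j$ to position $1$ by \eqref{eq:swap}, and then apply \eqref{eq:swap1}. The rows change in the order $j,j-1,\dots,1$, so
\[
\Pi(y)F_\nu^{(b^{j-1},y,\dots)}=\sum_\lambda T_j(y)_{\nu\lambda}F_\lambda^{(b^j,\dots)} .
\]
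Taking $j>\ell(\nu)$ gives (a). Applying this for $j=1,\dots,r$, starting from the constant sequence $y$, gives (b).

For (c), take $r\ge\ell(\mu)$ and start from the parameters $(y^r,b,b,\dots)$. Make $r$ passes. In pass $j$, move the $y$ in position $r-j+1$ by $N$ places to the right. This treats rows $r-j+2,\dots,r-j+1+N$ in increasing order, and adding $d$ boxes to a row has weight $\qb gd[b,y]_d$, where $g$ is its current distance from the end of the row above. The first row never changes. The final parameters are $(b^N,y^r,b,\dots)$, so the terms with $|\lambda|\le N$ are multiples of $F^b_\lambda$, and the other terms have order greater than $N$. Hence the procedure computes $a_{\mu\lambda}(y,b)$ for $|\lambda|\le N$.

For (d), normalize $F^\bb_\lambda$ by the factor $\prod_ib_i^{\lambda_i}$. The weights of one exchange become $\qb gd(y)_d\,y^{g-d}$. They are nonnegative and sum to $1$ by \eqref{eq:qbin}. Hence $y^{|\mu|}\sum_{|\lambda|\le N}a_{\mu\lambda}(y,1)\le1$ for every $N$.
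\end{proof}

\subsection{Evaluating infinite expansions}
Let $b=\pm1$ and $R\ge1$. Let $\cA_k$ be the Banach space of series $\sum_{\lambda\in\YY_k}c_\lambda F^b_\lambda$ with complex coefficients and finite norm $\sum|c_\lambda|R^{|\lambda|}$. Call a specialization $\varphi$ of the span of the $F^b_\lambda$ \emph{$R$-tame} if $R^{-|\lambda|}\varphi(F^b_\lambda)$ is bounded on each $\YY_k$. Termwise evaluation then extends $\varphi$ to a linear functional on $\bigcup_k\cA_k$, continuous on each $\cA_k$. Put
\[
\pi_\varphi(y)=\varphi(\Pi(y))=\sum_{n\ge0}\frac{[y,b]_n}{(q)_n}\,\varphi(F^b_{(n)}),\qquad |y|<1/R .
\]

\begin{lem}\label{lem:tame}
Let $\varphi$ be $R$-tame, and let $y$ range over $|y|<1/R$.
\begin{enumerate}
\item[(a)] The function $\pi_\varphi$ is holomorphic. For $g\in\cA_k$ we have $\Pi(y)g\in\cA_{k+1}$ and $\varphi(\Pi(y)g)=\pi_\varphi(y)\varphi(g)$.
\item[(b)] For $\ell(\mu)\le r$, the map $y\mapsto\Pi(y)^rF^y_\mu$ is holomorphic with values in $\cA_r$.
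\item[(c)] Suppose that $\pi_\varphi\not\equiv0$ and that $\varphi(\Pi(0)^rW_\mu)\ge0$ whenever $r$ is even and $\ell(\mu)\le r$. Then
\[
\pi_\varphi(y)=c\,y^m\,\theta_\omega(H(y))
\]
for a real $c\ne0$, an integer $m\ge0$ and a Thoma triple $\omega$. If $m=0$, then $\varphi(\Pi(0)^rW_\mu)=c^r\theta_\omega(W_\mu)$ for all $r\ge\ell(\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $0<\rho<1/R$. For $|y|\le\rho$ we have $|[y,b]_d|\le\rho^d\prod_{i\ge0}(1+|q|^i/\rho)$. A partition $\nu\in\YY_k$ has at most $2k$ distinct nonzero parts. So at most $2k+1$ rows can grow when a horizontal strip is added, and the result lies in $\YY_{k+1}$. Therefore
\begin{equation}\label{eq:bound}
\sum_\lambda\sup_{|y|\le\rho}|T(y)_{\nu\lambda}|\,R^{|\lambda|}\le C_{k,\rho}R^{|\nu|}\qquad(\nu\in\YY_k).
\end{equation}
With Proposition~\ref{prop:exp}(a),(b), this proves (b), and shows that multiplication by $\Pi(y)$ is a bounded map $\cA_k\to\cA_{k+1}$ depending holomorphically on $y$.

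By continuity, the identity in (a) need only be checked for $g=F_\nu^b$. If $q\ne0$, then $\Pi(bq^j)$ is a finite combination of the $F^b_{(n)}$. Since $\varphi$ is multiplicative, the identity holds at $y=bq^j$ for large $j$, and these points accumulate at $0$. If $q=0$, the Taylor coefficients of $\Pi(y)$ are $F^b_{(n)}-bF^b_{(n+1)}$, and we compare Taylor coefficients instead.

For (c), let $cy^m$ be the lowest term of $\pi_\varphi$. Define $\phi:\Lambda\to\RR$ by $\phi(H(y))=\pi_\varphi(y)/(cy^m)$. By (a), $\varphi(\prod_{j\le r}\Pi(y_j))=\prod_{j\le r}\pi_\varphi(y_j)$. By \eqref{eq:bound}, $\varphi$ commutes with taking Taylor coefficients here. Since $\Pi(y)=\Pi(0)H(y)$, the identity \eqref{eq:cauchy} gives
\[
\sum_{\ell(\mu)\le r}\frac{\varphi(\Pi(0)^rW_\mu)}{\mathsf n_\mu}W_\mu(y_1,\dots,y_r)
=c^r\sum_{\ell(\mu)\le r}\frac{\phi(W_\mu)}{\mathsf n_\mu}W_{\mu+(m^r)}(y_1,\dots,y_r).
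\]
Comparing coefficients for large even $r$ shows that $\phi(W_\mu)\ge0$. So $\phi=\theta_\omega$ by Theorem~\ref{thm:mat}. The last assertion follows from the same display.
\end{proof}

\section{Positive specializations}
In this section $b=R=1$. We prove the following two theorems.

\begin{thm}\label{thm:main}
A specialization $\varphi$ of $\Gamma^q$ is $\ff$-positive if and only if $\varphi=\varphi_*$, or $\varphi=\hat\theta_\omega$ with $\omega\in\widehat\Omega$ and, when $q<0$, $\beta_1\le1/|q|$. These specializations are pairwise distinct. If $\varphi=\hat\theta_\omega$ and exactly $m$ of the $\beta_i$ are infinite, then $\varphi_n\to1-q^m$. For $m=0$,
\[
\sum_{n\ge1}\varphi_n=\gamma+\sum_i\alpha_i+(1-q)\sum_i\beta_i<\infty .
\]
\end{thm}

\begin{thm}\label{thm:straight}
For a specialization $\varphi$ of $\Gamma^q$ the following are equivalent:
\begin{enumerate}
\item[(i)] the values $\varphi(\ff_\lambda)$ are nonnegative and bounded;
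\item[(ii)] they are nonnegative, and bounded on each $\YY_k$;
\item[(iii)] $\varphi=\varphi_*$, or $\varphi=\hat\theta_\omega$ for some $\omega\in\widehat\Omega$.
\end{enumerate}
\end{thm}

\subsection{Properties of the listed specializations}
The number $\ff_{\lambda/\mu}(1)$ is $1$ if $\mu=(\lambda_2,\lambda_3,\dots)$, and $0$ otherwise. Hence $D=(\hat\theta_1\otimes\mathrm{id})\circ\Delta$ is a surjective ring endomorphism of $\Gamma^q$ with
\begin{equation}\label{eq:D}
D\,\ff_{(N,\lambda)/\mu}=\ff_{\lambda/\mu},\qquad \hat\theta_1\cup\varphi=\varphi\circ D .
\end{equation}
In particular, $\varphi_*=\lim_n\hat\theta_1^{\,\cup n}$ is an $\ff$-positive specialization.

\begin{prop}\label{prop:list}
Let $\omega\in\widehat\Omega$ and $\varphi=\hat\theta_\omega$.
\begin{enumerate}
\item[(a)] If $q\ge0$, or if $q<0$ and $\beta_1\le1/|q|$, then $\varphi$ is $\ff$-positive.
\item[(b)] In all cases the values $\varphi(\ff_\lambda)$ are nonnegative and bounded.
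\item[(c)] We have $\varphi_n-\varphi_{n+1}=\varphi(\ff_{1^{n+1}/1})$. For $|y|<1$ and $|1-z|<1$,
\begin{gather}
\pi_\varphi(y)=e^{\gamma(y-1)/(1-q)}\prod_i\frac{(\alpha_i)_\infty}{(\alpha_iy)_\infty}\prod_i(1-u_i+u_iy),\label{eq:pi}\\
E_\varphi(z):=\sum_{n\ge0}(\varphi_n-\varphi_{n+1})(1-z)^n=e^{-\gamma z}\prod_i(1-\alpha_iz)\prod_i\frac{1+q\beta_iz}{1+\beta_iz},\label{eq:E}
\end{gather}
where an infinite $\beta_i$ contributes the factor $q$ to \eqref{eq:E}.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The matrix $M(\hat\theta_\alpha)$ is nonnegative for $\alpha\in[0,1]$. The hypothesis says that $(1-q)u_i\le1$, and then all weights in \eqref{eq:dual} are nonnegative. Products and limits preserve nonnegativity.

(b) Only finitely many dual variables, say $\beta_1,\dots,\beta_k$, have $(1-q)u_i>1$. Let $\chi$ be their union. Then $\varphi=\psi\cup\chi$ with $\psi$ positive by (a). By \eqref{eq:stoch}, each $\varphi(\ff_\lambda)$ is a convex combination of values $\chi(\ff_\mu)$. So it is enough to treat $\chi$.

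By \eqref{eq:dual}, $\chi(\ff_\lambda)=0$ if $\lambda_1>k$. Moreover $|w_g(0,\epsilon)|+|w_g(1,\epsilon)|$ is at most $3$, and equals $1$ if $g=0$. So row $\lambda$ of $M(\hat\theta'_{\beta_i})$ has absolute sum at most $3^{\lambda_1}$, and $|\chi(\ff_\lambda)|\le3^{k^2}$.

To prove nonnegativity we may assume, by continuity in the $u_i$, that all $\beta_i$ are finite. Let $\eta=(\mathbf 0,(\beta_1,\dots,\beta_k,0,\dots),0)$ and $r=\ell(\lambda)$. Proposition~\ref{prop:exp}(b), used with $(y,b)=(1,0)$, gives $H(1)^r\ff_\lambda=\sum_{\ell(\mu)\le r}U_{\lambda\mu}W_\mu$ with $U_{\lambda\mu}\ge0$. By Lemma~\ref{lem:taylor},
\[
\prod_{i\le k}(1+t\beta_i)^r\cdot\hat\theta_{t\eta}(\ff_\lambda)=\sum_{\ell(\mu)\le r}U_{\lambda\mu}\,\theta_\eta(W_\mu)\,t^{|\mu|}
\]
as power series. The numbers $\theta_\eta(W_\mu)$ are nonnegative and vanish for $\mu_1>k$. So this is an identity of rational functions whose right side is a polynomial, and we may set $t=1$.

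(c) Let $v_n=[y,1]_n/(q)_n$. From \eqref{eq:qbin} and \eqref{eq:dual},
\[
\sum_nv_n\,\hat\theta_\alpha(\ff_{(n)/(j)})=\frac{(\alpha)_\infty}{(\alpha y)_\infty}\,v_j,\qquad
\sum_nv_n\,\hat\theta'_\beta(\ff_{(n)/(j)})=(1-u+uy)\,v_j .
\]
This proves \eqref{eq:pi} for finite unions.

For $j\ge1$, the values of $\ff_{1^{j+n}/1^j}$ for $n=0,1,2,\dots$ do not depend on $j$. Under $\hat\theta_\alpha$ they are $1-\alpha,\alpha,0,\dots$. Under $\hat\theta'_\beta$ they are $1-(1-q)u$ for $n=0$ and $(1-q)(1-u)u^n$ for $n\ge1$. Their generating functions in $1-z$ are the factors in \eqref{eq:E}, and these multiply under unions. The independence of $j$ and \eqref{eq:stoch} give $\ff_{1^n}-\ff_{1^{n+1}}=\ff_{1^{n+1}/1}$. This proves \eqref{eq:E} for finite unions. Both formulas pass to the limit \eqref{eq:limit}, since the bound $3^{k^2}$ holds for all approximants with $n\ge\max(k,\gamma)$.
\end{proof}

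The right side of \eqref{eq:E} is holomorphic near the closed disc $|1-z|\le1$. So the series may be evaluated and differentiated at $z=0$. If $m$ of the $\beta_i$ are infinite, we get, for all $\omega\in\widehat\Omega$,
\begin{equation}\label{eq:tail}
\lim_{n\to\infty}\varphi_n=1-q^m,\qquad\text{and}\qquad \sum_{n\ge1}\varphi_n=-E_\varphi'(0)\quad\text{if }m=0 .
\end{equation}

\subsection{Rigidity along the first row}
Let $f$ be a function on partitions that is bounded on each $\YY_k$, and write $(T(y)f)(\nu)=\sum_\lambda T(y)_{\nu\lambda}f(\lambda)$ for $|y|<1$. By Lemma~\ref{lem:tame}(a), the values $f(\lambda)=\varphi(\ff_\lambda)$ of a $1$-tame specialization satisfy
\begin{equation}\label{eq:eigen}
T(y)f=\pi_\varphi(y)f .
\end{equation}
For each $\kappa$ consider the bounded sequence $f_\kappa(N)=f((N,\kappa))$, $N\ge\kappa_1$. Let $S$ be the shift $(Sh)(N)=h(N+1)$ on bounded sequences, and put
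\[
A(y)=\sum_{d\ge0}\frac{[y,1]_d}{(q)_d}S^d=(1-S)\,\frac{(qS)_\infty}{(yS)_\infty}.
\]
The last fraction is an invertible operator, because $\|S\|=1$. Hence the kernel of $A(y)$ consists of the constant sequences, and every sequence in its image has Ces\`aro mean zero. Separating the first row in \eqref{eq:T} gives
\begin{equation}\label{eq:firstrow}
(T(y)f)((N,\mu))=\sum_{\kappa\succ\mu,\ \kappa_1\le N}t_N(y)_{\mu\kappa}\,(A(y)f_\kappa)(N),
\end{equation}
where $t_N(y)_{\mu\kappa}$ is defined like $T(y)_{\mu\kappa}$, but with $\mu_0=N$ in place of $\mu_0=\infty$.

\begin{lem}\label{lem:kernel}
Let $r\ge1$. Suppose that $(T(y)f)(\nu)=0$ for all $|y|<1$ and all $\nu$ with $\ell(\nu)<r$. Then $f_\kappa$ is constant whenever $\ell(\kappa)<r$.
\end{lem}
\begin{proof}
Taking $\nu=\varnothing$, and using that $A(y)$ kills constants, we get
\[
\sum_{n\ge1}\frac{[y,1]_n}{(q)_n}\bigl(f_\varnothing(n)-f_\varnothing(0)\bigr)=0 .
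\]
If $k$ were the first index with a nonzero bracket, dividing by $[y,1]_k$ and setting $y=q^k$ would give a contradiction. So $f_\varnothing$ is constant.

Suppose that some $f_\kappa$ with $\ell(\kappa)<r$ is not constant. Let $s\ge1$ be the least length of such a $\kappa$, and let $k\ge1$ be the least value of $\kappa_s$ among those of length $s$. Apply \eqref{eq:firstrow} with $\ell(\mu)<s$. The left side vanishes, since $\ell((N,\mu))\le s<r$. On the right, $\ell(\kappa)\le s$, and the terms with $\kappa_s<k$ vanish by the choice of $s$ and $k$. Each remaining term contains the factor $[y,1]_{\kappa_s}$. Divide by $[y,1]_k$ and set $y=q^k$. This removes the terms with $\kappa_s>k$ and leaves
\begin{equation}\label{eq:tri}
\sum_{\kappa\succ\mu,\ \kappa_1\le N,\ \kappa_s=k}c_{\mu\kappa}\,(A(q^k)f_\kappa)(N)=0 .
\end{equation}
If $\kappa=(\mu_1,\dots,\mu_{s-1},k)$ occurs in the sum, its coefficient is $\qb{\mu_{s-1}}{k}\ne0$, where $\mu_0=N$.

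There are $N$ and $\kappa$ with $\ell(\kappa)=s$, $\kappa_s=k$, $\kappa_1\le N$ and $(A(q^k)f_\kappa)(N)\ne0$. For this $N$ choose such a $\kappa$ of largest size, and take $\mu=(\kappa_1,\dots,\kappa_{s-1})$. All other partitions in \eqref{eq:tri} strictly contain $\kappa$. So exactly one term is nonzero, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\varphi$ be a $1$-tame specialization of $\Gamma^q$.
\begin{enumerate}
\item[(a)] If $\pi_\varphi\equiv0$, then $\varphi=\varphi'\circ D$ for a $1$-tame specialization $\varphi'$.
\item[(b)] If $\pi_\varphi\not\equiv0$, then $\pi_\varphi(y)\to1$ as $y\uparrow1$, and no other $1$-tame specialization has the same function $\pi_\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f(\lambda)=\varphi(\ff_\lambda)$.

(a) By \eqref{eq:eigen} and Lemma~\ref{lem:kernel}, every $f_\kappa$ is constant. Define $\varphi'(\ff_\kappa)$ to be that constant. Then $\varphi=\varphi'\circ D$, and $\varphi'$ is multiplicative because $D$ is a surjective homomorphism. It is $1$-tame because $\kappa\in\YY_k$ implies $(N,\kappa)\in\YY_{k+1}$.

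(b) We first show that every $f_\mu$ has Ces\`aro mean zero. Fix $y$ with $\pi_\varphi(y)\ne0$. The left side of \eqref{eq:firstrow} is $\pi_\varphi(y)f_\mu(N)$. For fixed $\kappa$, the factor $t_N(y)_{\mu\kappa}$ converges as $N\to\infty$, while $A(y)f_\kappa$ is bounded with mean zero. So each term on the right has mean zero. The terms are bounded, uniformly in $N$, by a constant times $\prod_i|[y,1]_{\kappa_i-\mu_i}|$, which is summable over $\kappa\succ\mu$. The claim follows by dominated convergence.

Next, $\pi_\varphi(y)=(A(y)f_\varnothing)(0)$ and
\[
A(y)=\Bigl(1-(1-y)\sum_{n\ge1}y^{n-1}S^n\Bigr)\frac{(qS)_\infty}{(qyS)_\infty}.
\]
For $0<y<1$ the first factor has norm at most $2$, and the second tends to the identity in norm as $y\uparrow1$. The Abel mean of $f_\varnothing$ is zero, since its Ces\`aro mean is. Hence $\pi_\varphi(y)\to f_\varnothing(0)=1$.

Finally, let $h$ be the difference of the values of two $1$-tame specializations with the same function $\pi_\varphi$. Then $h$ satisfies \eqref{eq:eigen}, $h(\varnothing)=0$, and each $h_\kappa$ has mean zero. If $h$ vanishes on partitions of length less than $r$, Lemma~\ref{lem:kernel} shows that $h_\kappa$ is constant, and hence zero, for $\ell(\kappa)<r$. So $h$ vanishes on partitions of length at most $r$. By induction $h=0$.
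\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
Proposition~\ref{prop:list}(b) gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii).

If $\pi_\varphi\equiv0$, then $\varphi=\hat\theta_1\cup\varphi'$ by Proposition~\ref{prop:rigid}(a), and $\varphi'$ again satisfies (ii). Repeat this step as long as possible. If it never stops, then $\varphi(\ff_\lambda)=1$ for all $\lambda$, because $D^{\ell(\lambda)}\ff_\lambda=1$. In that case $\varphi=\varphi_*$. Otherwise we have removed finitely many variables equal to $1$, and we may assume that $\pi_\varphi\not\equiv0$.

Let $0<z<1$. By Proposition~\ref{prop:exp}(c),(d), we have $F^z_\mu\in\cA_{\mu_1}$ and $\varphi(F^z_\mu)\ge0$. For even $r\ge\ell(\mu)$, parts (b) and (a) of Lemma~\ref{lem:tame} now give
\[
\varphi(\Pi(0)^rW_\mu)=\lim_{z\downarrow0}\varphi(\Pi(z)^rF^z_\mu)=\lim_{z\downarrow0}\pi_\varphi(z)^r\,\varphi(F^z_\mu)\ge0 .
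\]
By Lemma~\ref{lem:tame}(c) and \eqref{eq:H}, there is a Thoma triple with
\[
\pi_\varphi(y)=c\,y^me^{\gamma y/(1-q)}\prod_i\frac{1+\beta_iy}{(\alpha_iy)_\infty}.
\]
If $\alpha_1>0$, the right side has a pole at $1/\alpha_1$. The left side is holomorphic in the unit disc and tends to $1$ as $y\uparrow1$. Hence $\alpha_1<1$, and $c$ is determined by the value $1$ at $y=1$. Adjoin $m$ infinite entries to $\boldsymbol\beta$ to obtain $\omega\in\widehat\Omega$. By \eqref{eq:pi}, $\pi_\varphi=\pi_{\hat\theta_\omega}$. Both specializations are $1$-tame, so $\varphi=\hat\theta_\omega$ by Proposition~\ref{prop:rigid}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the listed specializations are positive, and the statements about $\varphi_n$ follow from \eqref{eq:E} and \eqref{eq:tail}. Conversely, let $\varphi\ne\varphi_*$ be $\ff$-positive. By \eqref{eq:stoch}, $0\le\varphi(\ff_\lambda)\le1$. So $\varphi=\hat\theta_\omega$ with $\omega\in\widehat\Omega$, by Theorem~\ref{thm:straight}.

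Suppose that $q<0$. By \eqref{eq:D}, removing a variable equal to $1$ preserves positivity, so we may assume $\alpha_1<1$. Then $\pi_\varphi(y)=cy^m(1+O(y))$ with $c>0$, where $m$ is the number of infinite $\beta_i$. The branching rule gives
\[
\ff_{(k)/(k)}=\prod_i(x_i)_k=\Pi(q^k),\qquad
\ff_{(k+1)/(k)}=\frac{1-q^{k+1}}{1-q}\cdot\frac{\Pi(q^k)-\Pi(q^{k+1})}{q^k}.
\]
The second formula is the telescoping sum over the variable that adds the box. If $m\ge1$, then for large $k$ the values of these two functions have the signs of $q^{km}$ and $q^{k(m-1)}$. For odd $k$ one of them is negative. Hence $m=0$. Also, $E_\varphi$ is a nonzero power series in $1-z$ with nonnegative coefficients, so it has no zero in $(0,1)$. By \eqref{eq:E}, this forces $|q|\beta_1\le1$.

It remains to prove distinctness. Any specialization that factors through $D$ has $\pi\equiv0$. Since $D$ is surjective, \eqref{eq:pi} shows that the number of $\alpha_i$ equal to $1$ is the largest $s$ for which $\hat\theta_\omega$ factors through $D^s$, and that the remaining factor is determined. The specialization $\varphi_*$ factors through every $D^s$. So assume $\alpha_1<1$. For $q\ge0$ the zeros of the meromorphic function $\pi_\varphi$ determine $\boldsymbol\beta$. For $q<0$ the poles of $E_\varphi$ do, since its numerator vanishes only at positive points. Dividing $\pi_\varphi$ by its $\beta$-factors leaves a function $\rho$ with $\rho(qz)/\rho(z)=e^{-\gamma z}\prod_i(1-\alpha_iz)$, which determines $\boldsymbol\alpha$ and $\gamma$.
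\end{proof}

\section{The positive version}
In this section $\Pi$ and $T$ are taken with $b=-1$.

\begin{thm}\label{thm:bar}
A specialization $\varphi$ of $\overline\Gamma{}^q$ satisfies $\varphi(\fb_{\lambda/\mu})\ge0$ for all $\lambda,\mu$ if and only if $\varphi=\bar\theta_\omega$ for a Thoma triple with $\beta_1<1$ and $1+q\alpha_1\ge0$. If $q\ge0$, these conditions are also equivalent to $\varphi(\fb_\lambda)\ge0$ for all $\lambda$.
\end{thm}

\subsection{A reconstruction formula}
Let $\varphi$ be a specialization with $f(\lambda):=\varphi(\fb_\lambda)\ge0$ for all $\lambda$. We have $\Pi(-q)=1+\fb_1$. The matrix $T(-q)$ is nonnegative, and its entry for adding one box to row $i$ of $\nu$ is $1-q^{\nu_{i-1}-\nu_i}\ge1-|q|$. Applying $\varphi$ to Proposition~\ref{prop:exp}(a) and iterating gives
\begin{equation}\label{eq:harnack}
f(\lambda)\le R^{|\lambda/\nu|}f(\nu)\quad\text{for }\nu\subseteq\lambda,\qquad R=\frac{1+\varphi(\fb_1)}{1-|q|}.
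\end{equation}
In particular, $\varphi$ is $R$-tame.

Put $z=\max(0,-q)$. The numbers $[z,-1]_d$ are nonnegative. They equal $q^{d(d-1)/2}$ if $q\ge0$, and vanish for $d\ge2$ if $q<0$. Define
\[
c=\varphi(\Pi(z))\ge1,\qquad \psi(\mu)=c^{-r}\varphi(\Pi(z)^rF^z_\mu)\quad(r\ge\ell(\mu)).
\]
These numbers are well defined, $\psi(\mu)$ does not depend on $r$, and $T(z)f=cf$. For $q\ge0$ this is Lemma~\ref{lem:tame}(a),(b) at $y=0$. For $q<0$ all the expansions involved are finite, and it follows from multiplicativity. By Proposition~\ref{prop:exp}(b),(c), we have $\psi\ge0$ and
\[
\fb_\lambda=\sum_{\mu:\,\mu_1=\lambda_1}\bar a_{\lambda\mu}F^z_\mu,\qquad \bar a_{\lambda\mu}:=a_{\lambda\mu}(-1,z)\ge0 .
\]

\begin{lem}\label{lem:recon}
We have $f(\lambda)=\sum_\mu\bar a_{\lambda\mu}\psi(\mu)$ for every $\lambda$. In particular,
\begin{equation}\label{eq:one}
\sum_{n\ge1}(1+z)^{n-1}\psi(1^n)=\varphi(\fb_1)<\infty .
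\end{equation}
\end{lem}
\begin{proof}
For $r\ge\ell(\lambda)$ we claim that
\[
\sum_{\ell(\mu)\le r}\bar a_{\lambda\mu}\,\Pi(z)^rF^z_\mu=\sum_{\ell(\kappa)\le r}(T(z)^r)_{\lambda\kappa}\,\fb_\kappa .
\]
By Proposition~\ref{prop:exp}, both sides expand in the $\fb_\kappa$ with $\ell(\kappa)\le r$, and in $r$ variables both equal $\Pi(z)^r\fb_\lambda$. Such expansions are determined by their restriction to $r$ variables, so the claim holds. The sum on the left is finite, and applying $\varphi$ gives
\begin{equation}\label{eq:trunc}
\sum_{\ell(\mu)\le r}\bar a_{\lambda\mu}\psi(\mu)=c^{-r}\sum_{\ell(\kappa)\le r}(T(z)^r)_{\lambda\kappa}f(\kappa).
\end{equation}
If $f(\lambda)=0$, the right side is zero by \eqref{eq:harnack}. Otherwise consider the Markov chain $(\kappa^{(j)})$ on $\{f>0\}$, started at $\lambda$, with transition probabilities $T(z)_{\nu\kappa}f(\kappa)/(cf(\nu))$. The right side of \eqref{eq:trunc} is $f(\lambda)\,\mathbb P(\ell(\kappa^{(r)})\le r)$.

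At each step the length grows by at most one. Compare a step from $\nu$ that creates a new row of length $d$ with the same step without that row. By \eqref{eq:harnack}, the first probability is at most $B\,[z,-1]_dR^d$ times the second. So from every state the length stays the same with probability at least
\[
\delta=\Bigl(1+B\sum_{d\ge1}[z,-1]_dR^d\Bigr)^{-1}>0 .
\]
The event $\ell(\kappa^{(r)})>r$ means that fewer than $\ell(\lambda)$ of the first $r$ steps preserve the length. Its probability is at most $\mathbb P(\mathrm{Binomial}(r,\delta)<\ell(\lambda))$, which tends to $0$. Letting $r\to\infty$ in \eqref{eq:trunc} proves the formula. For $\lambda=(1)$, a single pass in the proof of Proposition~\ref{prop:exp}(c) gives $\bar a_{(1),1^n}=(1+z)^{n-1}$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:bar}]
\emph{The listed specializations are positive.} Let $\omega$ be a Thoma triple with $\beta_1<1$. The series $g$ with $\sum_n|\theta_\omega(g_n)|<\infty$ form a ring on which $\bar\theta_\omega$ is a homomorphism. By Lemma~\ref{lem:taylor}, this ring contains $g(t\bx)$ for $g\in\Gamma^q$ and $-1\le t\le1$, and
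\begin{equation}\label{eq:scale}
\bar\theta_\omega(g(t\bx))=\hat\theta_{t\omega}(g).
\end{equation}
Take $t=-1$. By \eqref{eq:limit}, the matrix $(\bar\theta_\omega(\fb_{\lambda/\mu}))$ is a limit of products of matrices of two kinds. The first has entries $\fb_{\lambda/\mu}(\alpha)$, which are nonnegative if $\alpha\ge0$ and $1+q\alpha\ge0$. The second has entries $(-1)^{|\lambda/\mu|}$ times \eqref{eq:dual} at $u=-\beta/(1-\beta)\le0$, which are nonnegative too.

\medskip
\emph{Completeness for $q\ge0$.} Assume only that $f\ge0$. Here $z=0$, $\pi_\varphi(0)=c>0$ and $\psi\ge0$. By Lemma~\ref{lem:tame}(c), $\psi(\mu)=\theta_\omega(W_\mu)$ for a Thoma triple $\omega$. Since $W_{1^n}=e_n$,
\[
\sum_{n\ge0}\psi(1^n)t^n=e^{\gamma t}\prod_i(1+\alpha_it)\prod_i\frac{1-q\beta_it}{1-\beta_it}.
\]
So $\psi(1^n)\ge(1-q)\beta_1^n$ for $n\ge1$, and \eqref{eq:one} forces $\beta_1<1$. Lemma~\ref{lem:recon} now says that $\varphi=\bar\theta_\omega$.

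\medskip
\emph{Completeness for $q<0$.} Assume nonnegativity on all skew shapes. Here $z=|q|$. Since $c\ne0$, $\varphi$ extends to a homomorphism on the subring $\overline\Gamma{}^q[\Pi(z)^{-1}]$ of $\hat\Lambda$. By Proposition~\ref{prop:exp}(b), this ring contains every $F^z_\mu$, and $\varphi(F_\mu^z)=\psi(\mu)$. Hence $\chi(g)=\varphi(g(z\bx))$ is a specialization of $\Gamma^q$ with
\[
\chi(\ff_\mu)=z^{|\mu|}\psi(\mu)\ge0 .
\]
We show that these values are bounded on $\YY_k$, for each $k\ge1$.

Let $\ell(\lambda)\le k$, and let $\mathbf y$ consist of $k$ variables equal to $1/z$. By cocommutativity and skew nonnegativity,
\[
f(\lambda)\le\sum_\kappa\varphi(\fb_{\lambda/\kappa})\,\fb_\kappa(\mathbf y)=\sum_\kappa\fb_{\lambda/\kappa}(\mathbf y)\,f(\kappa).
\]
We have $(-1/z)_n=(q^{-1})_n=0$ for $n\ge2$. So for $\ell(\nu)\le k$, the weight $\fb_{\nu/\kappa}(1/z)$ vanishes unless $\kappa_i-\nu_{i+1}\in\{0,1\}$ for all $i$. There are at most $2^k$ such $\kappa$, each of weight at most $(B(1+1/z))^kz^{-|\nu/\kappa|}$. After $k$ such steps from $\lambda$, the partition fits inside the $k\times k$ square. It follows that
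\begin{equation}\label{eq:rows}
f(\lambda)\le C_kz^{-|\lambda|}\qquad(\ell(\lambda)\le k).
\end{equation}

Now let $\mu\in\YY_k$ and $\lambda=(\mu_1,\dots,\mu_k)$. Compute $\bar a_{\lambda\mu}$ by $k$ passes, as in Proposition~\ref{prop:exp}(c). Consider the contribution in which pass $j$ adds the boxes of column $j$ of $\mu$ below row $k$. A box added at distance $g$ has weight $\qb g1[z,-1]_1=1-q^g\ge1-q^2$. Below row $k+1$ we have $g=1$, and the weight is $1-q>1$. Hence $\bar a_{\lambda\mu}\ge(1-q^2)^k$. Lemma~\ref{lem:recon} and \eqref{eq:rows} give
\[
\chi(\ff_\mu)\le(1-q^2)^{-k}z^{|\mu|}f(\lambda)\le(1-q^2)^{-k}C_k .
\]

Theorem~\ref{thm:straight} therefore applies to $\chi$. By \eqref{eq:one}, $\sum_n(1+1/z)^n\chi(\ff_{1^n})<\infty$. So $\chi\ne\varphi_*$, and $\chi=\hat\theta_{\omega'}$ for some $\omega'=(\boldsymbol\alpha',\boldsymbol\beta',\gamma')\in\widehat\Omega$. By \eqref{eq:tail}, all $\beta'_i$ are finite. The same convergence shows that $E_\chi$ has no pole in $[-1/z,0]$. The numerator of \eqref{eq:E} has only positive zeros, so $\beta_1'<z$.

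Thus $\omega=\omega'/z$ is a Thoma triple with $\alpha_1\le1/|q|$ and $\beta_1<1$. The specialization $\bar\theta_\omega$ is positive, and by \eqref{eq:scale} it has the same function $\psi$ as $\varphi$. Lemma~\ref{lem:recon}, applied to both, gives $\varphi=\bar\theta_\omega$.
\end{proof}

\section{Some open questions}

\subsection{Unbounded specializations}
Boundedness cannot be dropped from Theorem~\ref{thm:straight}. One variable $\alpha>1$, or the formula \eqref{eq:dual} with $u>1$, gives a specialization that is nonnegative and unbounded on the $\ff_\lambda$. Unbounded specializations are never $\ff$-positive, and we have not classified them. Is there a description of all those that are nonnegative on straight shapes?

\subsection{The positive version for negative $q$}
The last assertion of Theorem~\ref{thm:bar} fails for every $q<0$. One variable $\alpha>1/|q|$ is nonnegative on all $\fb_\lambda$, but $\fb_{(2)/(2)}(\alpha)=(1+\alpha)(1+q\alpha)<0$. Are the specializations that are nonnegative on straight shapes exactly the $\bar\theta_\omega$ with $\beta_1<1$ and $1+q\alpha_2\ge0$?

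\end{document}
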